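\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[Cohomologically hyperbolic birational transformations]{Cohomologically hyperbolic birational transformations of irreducible holomorphic symplectic manifolds}
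\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate all the dynamical degrees of a loxodromic birational transformation of a projective irreducible holomorphic symplectic manifold with \(b_2\geq 5\), provided that the walls crossed by its axis are far apart. Such a transformation is cohomologically hyperbolic, hence its periodic points are Zariski dense. In each deformation type this covers every birational transformation of infinite order in Picard number two, outside finitely many N\'eron--Severi lattices. The main step is a uniform lower bound for a volume attached to a flop, obtained by deforming the flop until both sides carry a Lagrangian fibration. We give explicit constants for O'Grady's sixfolds.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dynamics of birational transformations of irreducible holomorphic symplectic manifolds. The best understood transformations are those that come from a surface. For manifolds of \(\OG_6\) type, Grossi \cite{Gro} gives a lattice-theoretic criterion for a finite group of birational transformations to be induced by an abelian surface. An induced transformation fixes a divisor class of square \(-2\) and divisibility \(2\). In Picard number two a transformation of infinite order fixes no nonzero divisor class, so it is never induced and has to be studied on the manifold itself.

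The basic invariants of a birational transformation \(\varphi\) of a projective manifold of dimension \(2n\) are its dynamical degrees \(\lambda_0(\varphi),\dots,\lambda_{2n}(\varphi)\). One calls \(\varphi\) \emph{cohomologically hyperbolic} if one of them is strictly larger than all the others. This is the standard hypothesis in the ergodic theory \cite{Gue}, the study of periodic points \cite{Xie} and the arithmetic \cite{MW} of rational maps.

For an automorphism of an irreducible holomorphic symplectic manifold, Oguiso \cite{Og1} proves that \(\lambda_k=\lambda_{2n-k}=\lambda_1^k\) for \(k\leq n\). Thus every automorphism with \(\lambda_1>1\) is cohomologically hyperbolic. There are also birational transformations with \(\lambda_1>1\) that are not regular on any symplectic model: see Hassett--Tschinkel \cite{HT} and Oguiso \cite{Og2}, and see \cite{DOORV} for birational transformations with \(\lambda_1>1\) in families. Lo Bianco \cite{LB} proves that transformations with \(\lambda_1>1\) preserve no nontrivial fibration. Their first dynamical degree is computed by the action on \(\HH^2\), but Oguiso's argument does not reach the intermediate ones. Indeed pullback through a flop is not a ring homomorphism, and in higher degree it need not be compatible with iteration.

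We prove that these transformations are cohomologically hyperbolic when consecutive flops are far from each other. We assume nothing on the geometry of the flops, and we do not assume that the manifold belongs to a known deformation type.

\subsection{Contents of the paper}
In Section~\ref{sec:prel} we collect the results that we need on walls, on dynamical degrees and on deformations of contractions.

In Section~\ref{sec:flops} we study a single flop. The starting point is the following statement.

\begin{theorem}\label{thm:transverse}
Let \(\psi\colon X\dashrightarrow X'\) be a birational map of projective irreducible holomorphic symplectic manifolds. Let \(f\colon X\to B\) and \(f'\colon X'\to B'\) be Lagrangian fibrations, and let \(\ell\) and \(m\) be pullbacks of ample classes of \(B\) and \(B'\). If \(\ell\) and \(\psi^*m\) are not proportional, then \((f,f'\circ\psi)\colon X\dashrightarrow B\times B'\) is dominant.
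\end{theorem}

See Section~\ref{sec:transverse} for the proof. When \(\psi\) is an isomorphism the statement follows from the Fujiki relation, but in general the cohomological intersection number of the two fibres also counts the indeterminacy locus. We combine Theorem~\ref{thm:transverse} with the hyperk\"ahler SYZ theorem of OpenAI \cite{OA} and Engel--Mauri \cite{EM} to bound the volume that a flop can destroy (Proposition~\ref{prop:volume}). The fibrations live on a deformation of the flop, so the bound also applies to manifolds that have no Lagrangian fibration.

In Section~\ref{sec:hyp} we pass from one flop to the iterates of a transformation. If \(\lambda_1(\varphi)>1\), then \(\varphi\) is called \emph{loxodromic}. It translates an axis in the hyperbolic space of \(\NS(X)\), and we denote by \(w(\varphi)\) the number of walls that the axis crosses in one period. We call \(\varphi\) \emph{\(R\)-sparse} if distinct walls meet the axis at distance greater than \(R\) (Definition~\ref{def:sparse}). The main result is the following.

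\begin{theorem}\label{thm:main}
For every deformation type of irreducible holomorphic symplectic manifolds of dimension \(2n\geq4\) with \(b_2\geq5\) there is a constant \(0<\eps<1\) with the following property. Let \(X\) be a projective manifold of this type and let \(\varphi\in\Bir(X)\) be loxodromic and \(\log(1/\eps)\)-sparse. Then, for \(1\leq k\leq n\),
\[
1<\eps^{w(\varphi)}\lambda_1(\varphi)\leq\frac{\lambda_k(\varphi)}{\lambda_{k-1}(\varphi)}\leq\lambda_1(\varphi),
\qquad \lambda_{2n-k}(\varphi)=\lambda_k(\varphi).
\]
In particular \(\varphi\) is cohomologically hyperbolic.
\end{theorem}

See Section~\ref{sec:main} for the proof. For \(w(\varphi)=0\) this is Oguiso's formula. In Picard number two the hypothesis is almost always satisfied.

\begin{theorem}\label{thm:ranktwo}
For every deformation type as in Theorem~\ref{thm:main} there is a constant \(D\) with the following property. If \(X\) is a projective manifold of this type with Picard number two and \(|\det\NS(X)|\geq D\), then every birational transformation of \(X\) of infinite order is cohomologically hyperbolic.
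\end{theorem}

In higher Picard number we also obtain a class of examples with no condition on the walls.

\begin{theorem}\label{thm:parabolic}
Let \(X\) be a projective irreducible holomorphic symplectic manifold of dimension \(2n\geq4\). Let \(t\in\Aut(X)\) be parabolic, with invariant nef isotropic class \(\ell\), and let \(g\in\Bir(X)\) be such that \(g^*\ell\) is not proportional to \(\ell\). Then \(g\circ t^N\) is cohomologically hyperbolic for all sufficiently large \(|N|\).
\end{theorem}

Both theorems are proved in Section~\ref{sec:others}. The use of Siu's inequality to produce recursive inequalities between iterates of a divisor is taken from Xie \cite{Xie}.

Finally, in Section~\ref{sec:appl} we make the constants explicit for O'Grady's sixfolds.

\begin{theorem}\label{thm:og6}
For manifolds of \(\OG_6\) type one can take \(\eps=1/576\) in Theorem~\ref{thm:main} and \(D=576^2\) in Theorem~\ref{thm:ranktwo}.
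\end{theorem}

We exhibit sixfolds whose birational group acts as a cocompact Fuchsian group, with every element of infinite order cohomologically hyperbolic (Example~\ref{ex:three}). In Corollary~\ref{cor:periodic} we deduce that the transformations of Theorems~\ref{thm:main}, \ref{thm:ranktwo} and~\ref{thm:parabolic} have Zariski dense periodic points, and we bound the growth of heights along their orbits.

We do not prove that every loxodromic birational transformation is cohomologically hyperbolic. When the walls along the axis are close to each other, the question remains open outside the situation of Theorem~\ref{thm:parabolic}.

\section{Preliminaries}\label{sec:prel}

Throughout the paper \(X\) is a complex projective irreducible holomorphic symplectic manifold of dimension \(2n\geq4\), with symplectic form \(\sigma\). We write \(q\) and \((\,,\,)\) for the Beauville--Bogomolov--Fujiki form, and \(c_X>0\) for the constant such that \(\int_X\alpha^{2n}=c_X\,q(\alpha)^n\).

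\subsection{Walls and chambers}\label{sec:walls}
The form \(q\) is hyperbolic on \(\NS(X)_\R\), and the classes in the positive cone are big \cite{Huy}. Let \(\mathbb H\) be the set of classes of square \(1\) in the positive cone. It is a hyperbolic space, with \(\cosh d(\alpha,\beta)=(\alpha,\beta)\). Let \(\mathbb M\subset\mathbb H\) be the set of classes in the interior of the movable cone.

A \emph{model} of \(X\) is a birational map \(\psi\colon X\dashrightarrow X'\) to a projective irreducible holomorphic symplectic manifold. It is an isomorphism in codimension one, and we identify \(\HH^2(X',\Z)\) with \(\HH^2(X,\Z)\) by the Hodge isometry \(\psi^*\). A \emph{wall class} is a primitive MBM class \(\delta\in\NS(X)\) in the sense of \cite{AV1}. It has negative square, and \(\delta^\perp\cap\mathbb H\) is called a \emph{wall}. A \emph{chamber} is a connected component of the complement of the walls.

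\begin{theorem}[\cite{AV1,AV2,AV3,Mar}]\label{thm:walls}
Assume that \(b_2(X)\geq5\).
\begin{enumerate}
\item There is an integer \(B_0\), depending only on the deformation type, such that \(-q(\delta)\leq B_0\) for every wall class \(\delta\). The set of walls is locally finite and \(\Bir(X)\)-invariant.
\item The set \(\mathbb M\) is a connected component of the complement of a union of walls. We have \((h,E)>0\) for every \(h\in\mathbb M\) and every prime divisor \(E\).
\item The chambers contained in \(\mathbb M\) are the intersections of \(\mathbb H\) with the ample cones of the models of \(X\).
\end{enumerate}
\end{theorem}

The action of \(\Bir(X)\) on \(\NS(X)\) has finite kernel. A transformation \(\varphi\) of infinite order is \emph{parabolic} if \(\varphi^*\) has spectral radius \(1\), and \emph{loxodromic} if it has spectral radius \(\lambda>1\). In the second case \(\varphi^*\) translates a geodesic \(A_\varphi\subset\mathbb H\), its \emph{axis}, by \(\log\lambda\). The two ends of the axis are limits of iterates of an ample class, hence \(A_\varphi\subset\overline{\mathbb M}\).

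\begin{definition}\label{def:sparse}
A loxodromic \(\varphi\in\Bir(X)\) is \emph{\(R\)-sparse} if \(d(W\cap A_\varphi,W'\cap A_\varphi)>R\) for any two distinct walls \(W,W'\) that meet \(A_\varphi\). We denote by \(w(\varphi)\) the number of walls that meet a half-open segment of \(A_\varphi\) of length \(\log\lambda\) and do not contain \(A_\varphi\).
\end{definition}

\subsection{Classes on blow-ups and dynamical degrees}\label{sec:bclasses}
Let \(\mathcal N\) be the direct limit, under pullback, of the spaces \(\NS(Y)_\R\), where \(Y\to X\) runs over the birational morphisms from projective manifolds. Intersection numbers are defined on \(\mathcal N\), and so are nef, big and pseudoeffective classes. We write \(\alpha\succeq\beta\) if \(\alpha-\beta\) is pseudoeffective. The group \(\Bir(X)\) acts on \(\mathcal N\) and preserves these structures. We denote this action by \(\varphi^\#\), to distinguish it from the action \(\varphi^*\) on \(\NS(X)\).

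A class \(\alpha\in\NS(X)_\R\) and a model \(X'\) determine an element \(\alpha_{X'}\in\mathcal N\), namely the pullback of \(\alpha\) from \(X'\). The negativity lemma \cite[Lemma~3.39]{KM} gives
\begin{equation}\label{eq:neg}
\alpha\text{ nef on }X''\quad\Longrightarrow\quad\alpha_{X'}-\alpha_{X''}\text{ is effective and exceptional over }X'.
\end{equation}
In particular \(\alpha_{X'}=\alpha_{X''}\) if \(\alpha\) is nef on both models. We also use Siu's inequality \cite[Theorem~2.2.15]{Laz}: for nef and big classes \(\alpha,\beta\in\mathcal N\),
\begin{equation}\label{eq:siu}
\alpha\succeq\frac{\alpha^{2n}}{2n\,\alpha^{2n-1}\cdot\beta}\,\beta .
\end{equation}

Let \(H\in\mathcal N\) be the class of an ample divisor on \(X\). We set
\[
\deg_k(\varphi)=(\varphi^\#H)^k\cdot H^{2n-k},\qquad\lambda_k(\varphi)=\lim_{j\to\infty}\deg_k(\varphi^j)^{1/j}.
\]
The limits exist and do not depend on \(H\) \cite{DS}. By the Khovanskii--Teissier inequalities the ratios \(\lambda_k/\lambda_{k-1}\) are nonincreasing in \(k\). Since \(\varphi\) is an isomorphism in codimension one, \(\lambda_1(\varphi)\) is the spectral radius of \(\varphi^*\) on \(\NS(X)\).

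\subsection{Fibrations and contractions}
We need two more results.

\begin{theorem}[\cite{OA}, {\cite[Theorem~1.2]{EM}}, \cite{Mat}]\label{thm:syz}
If \(0\neq\ell\in\NS(X)\) is nef and \(q(\ell)=0\), then a multiple of \(\ell\) is the pullback of an ample class under a Lagrangian fibration \(X\to B\). The base has dimension \(n\) and the general fibre is an abelian variety.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.1 and Proposition~4.5]{BL}}]\label{thm:BL}
Let \(\pi\colon X\to\overline X\) be a birational morphism onto a normal projective variety. Let \(T\subset\operatorname{Def}(X)\) be the smooth germ along which the classes of the contracted curves remain Hodge classes. Then \(\pi\) deforms over \(T\), and this identifies \(T\) with the base of the universal locally trivial deformation of \(\overline X\).
\end{theorem}

\section{Lagrangian fibrations and flops}\label{sec:flops}

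In Section~\ref{sec:transverse} we show that two Lagrangian fibrations on different models are generically transverse. In Section~\ref{sec:volume} we turn this into a numerical statement about an arbitrary flop.

\subsection{Proof of Theorem~\ref{thm:transverse}}\label{sec:transverse}

\begin{proof}
Let \(p\colon Y\to X\) and \(p'\colon Y\to X'\) resolve \(\psi\), with \(Y\) smooth and projective, and let \(Z\subset B\times B'\) be the image of \(Y\). Suppose that \(\dim Z<2n\). Let \(z=(b,b')\in Z\) be general and let \(F\) be a connected component of the fibre of \(Y\) over \(z\). It is smooth of positive dimension, and birational to \(p(F)\).

We first show that \(F\) is of general type, by an argument that appears in \cite{AC} and \cite{LB}. The classes \(\ell\) and \(m\) are non-proportional and lie on the boundary of the positive cone, so \(\ell+m\) is big on \(X\). By \eqref{eq:neg},
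\[
p^*(\ell+m)=p^*\ell+p'^*m+E
\]
with \(E\) effective and \(p\)-exceptional. The left-hand side is big on \(F\), while \(p^*\ell+p'^*m\) is trivial on \(F\). Hence \(E|_F\) is big. Since \(X\) is smooth with trivial canonical class, \(K_Y\) is effective and its support contains every \(p\)-exceptional divisor. Therefore \(K_F=K_Y|_F\) is big.

We now show that \(p(F)\) is an abelian variety. Put \(g=f'\circ\psi\) and let \(x\in p(F)\) be general. Both fibres through \(x\) are Lagrangian, so \(\sigma\) identifies
\[
T_x\,p(F)=\ker df_x\cap\ker dg_x\qquad\text{with}\qquad df_x^*(T_b^*B)\cap dg_x^*(T_{b'}^*B').
\]
The image of \(d(f,g)_x\) is \(T_zZ\). Hence \(df_x^*\xi=dg_x^*\xi'\) if and only if \((\xi,-\xi')\) is conormal to \(Z\) at \(z\). The covectors \(\xi\) that occur form a subspace of \(T_b^*B\) which does not depend on \(x\). The Hamiltonian vector fields of these covectors are holomorphic vector fields on the abelian variety \(f^{-1}(b)\), so they are translation invariant. Thus \(p(F)\) has constant tangent space, and it is a translate of an abelian subvariety. This contradicts the first part.
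\end{proof}

We will use the theorem in the following equivalent form: the nef class \(\ell_X+m_{X'}\in\mathcal N\) is big.

\subsection{The volume of a flop}\label{sec:volume}
Assume that \(b_2(X)\geq5\). Let \(X^-\) and \(X^+\) be models whose chambers share a facet, contained in the wall of a wall class \(\delta\). We put \(d=-q(\delta)\). We choose the sign of \(\delta\) so that \(h+y\delta\) is ample on \(X^+\) for \(h\) in the relative interior of the facet and \(y>0\) small.

By \eqref{eq:neg} the pullbacks from \(X^-\) and \(X^+\) to a common resolution agree on the facet, hence on \(\NS(X)_\R\cap\delta^\perp\). They also agree on the transcendental lattice, because their difference is a morphism of Hodge structures with values in the span of the exceptional divisors. So they agree on \(\delta^\perp\subset\HH^2(X,\C)\), and we denote a class of \(\delta^\perp\) and its pullback by the same letter. The class
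\[
\Xi=\delta_{X^-}-\delta_{X^+}
\]
is effective by \eqref{eq:neg}.

\begin{proposition}\label{prop:volume}
There is a constant \(0<v\leq1\), depending only on the deformation type, such that
\[
(h-y\,\Xi)^{2n}\geq c_X\,v
\]
for every flop as above, every \(h\in\delta^\perp\subset\HH^2(X,\R)\) with \(q(h)=1\), and every \(0\leq y\leq1/(2\sqrt d)\).
\end{proposition}

\begin{proof}
\emph{Step 1: the graph of the flop deforms.}
A rational class \(h_*\) in the relative interior of the cone over the facet is nef and big on both models. By the base point free theorem it defines birational morphisms \(\pi^\pm\colon X^\pm\to\overline X\) to the same normal projective variety. They are not isomorphisms, since \(h_*\) is not ample. They are small, since a contracted divisor would be orthogonal to \(h_*\), against Theorem~\ref{thm:walls}(2). A contracted curve has degree zero on the whole facet, so its class is proportional to \(\delta\). The degree of \(\delta\) is negative on the contracted curves of \(X^-\) and positive on those of \(X^+\).

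By Theorem~\ref{thm:BL} we obtain families \(\mathcal X^\pm\to\overline{\mathcal X}\) over the same small polydisc \(T\), with \(\overline{\mathcal X}\to T\) locally trivial. By the local Torelli theorem the periods of the fibres fill an open subset of the quadric \(\{q=0\}\subset\mathbb P(\delta^\perp)\).

Consider a trivializing open set \(U\times T\subset\overline{\mathcal X}\). The coordinate vector fields of \(T\) lift to its preimages in \(\mathcal X^\pm\) outside the exceptional loci. These loci have codimension at least two, so the lifts extend by Hartogs' theorem. The lifts commute and the contractions are proper, hence their flows trivialize both contractions over \(U\times T\). It follows that the closures \(\Gamma_t\subset X_t^-\times X_t^+\) of the graphs of the birational maps \(X_t^-\dashrightarrow X_t^+\) form a locally trivial family. In particular the polynomials
\[
F_k(h)=\int_{\Gamma_t}\mathrm{pr}_1^*h^{2n-k}\,(\mathrm{pr}_1^*\delta-\mathrm{pr}_2^*\delta)^k,\qquad h\in\delta^\perp\subset\HH^2(X,\C),
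\]
do not depend on \(t\in T\).

\smallskip
\emph{Step 2: a Fujiki relation.}
We follow Fujiki's argument \cite{Fuj}. On every fibre \(\delta\) has type \((1,1)\). So a term of \(F_k(\sigma_t+sh)\) containing \(\sigma_t^{\,j}\) vanishes when \(2j+k>2n\). Hence \(F_k\) vanishes to order at least \(\lceil n-k/2\rceil\) along an open subset of the irreducible quadric \(\{q=0\}\). Since \(F_k\) has degree \(2n-k\), it is zero for \(k\) odd and a multiple of \(q^{n-k/2}\) for \(k\) even. Thus, on every fibre,
\begin{equation}\label{eq:fujiki}
(h-y\,\Xi)^{2n}=\sum_{j=0}^n b_j\,q(h)^{n-j}y^{2j},
\end{equation}
with constants \(b_j\) independent of \(t\) and \(b_0=c_X\). We define \(v_\delta\) by
\[
c_X\,v_\delta=\sum_{j=0}^n b_j\,(4d)^{-j}.
\]

\smallskip
\emph{Step 3: a deformation with two Lagrangian fibrations.}
Let \(Q\) be the real affine quadric \(\{h\in\delta^\perp:q(h)=d\}\). For \(h\in Q\) the classes \(h\pm\delta\) are isotropic. By Meyer's theorem \(q\) has a rational isotropic vector, so such vectors are dense in the real isotropic cone. After rescaling them we see that the rational points of \(Q\) are dense in \(Q\).

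Let \(h\in Q\) be rational. Suppose that the plane spanned by \(h\) and \(\delta\) contains an integral class \(\delta'=a\delta+bh\) with \(b\neq0\) and \(0<-q(\delta')\leq B_0\). Then \(ad=-(\delta',\delta)\) is an integer, \(bd\,h\) is an integral class, and
\[
(bd)^2-(ad)^2=d\,q(\delta').
\]
So the rational number \(bd\) is an integer. Factoring the left-hand side gives \(|bd|\leq dB_0\). Hence \((dB_0)!\,h\) is integral, and such classes \(h\) form a discrete set.

We choose a rational \(h\in Q\) outside this discrete set and close to the positive multiple of \(h_*\) that lies in \(Q\). Then \(h\) is of type \((1,1)\) on a nonempty subset of \(T\). For a very general \(t\) in this subset, \(\NS(X_t^\pm)_\Q\) is spanned by \(h\) and \(\delta\). The manifolds \(X_t^\pm\) are projective \cite{Huy}, the class \(h\) lies in their positive cone, and \(\delta^\perp\) is the only possible wall. The contracted curves deform by Step~1. Therefore the nef cone of \(X_t^-\) is spanned by \(h\) and \(\ell=h-\delta\), and the nef cone of \(X_t^+\) is spanned by \(h\) and \(m=h+\delta\).

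By Theorem~\ref{thm:syz} the classes \(\ell\) and \(m\) define Lagrangian fibrations on \(X_t^-\) and \(X_t^+\). By Theorem~\ref{thm:transverse} the nef class
\[
h-\tfrac12\,\Xi=\tfrac12\bigl(\ell_{X_t^-}+m_{X_t^+}\bigr)
\]
is big. By \eqref{eq:fujiki} its top self-intersection is \(c_Xd^{\,n}v_\delta\), so \(v_\delta>0\).

For \(0\leq y\leq1/2\) the class \(h-y\,\Xi\) is a convex combination of \(h\) and \(h-\frac12\Xi\), so it is nef. Moreover \(h-y\,\Xi\succeq h-\frac12\Xi\). Hence \((h-y\,\Xi)^{2n}\geq c_Xd^{\,n}v_\delta\). By \eqref{eq:fujiki} and homogeneity, the inequality of the statement holds on the original flop with \(v_\delta\) in place of \(v\). The case \(y=0\) shows that \(v_\delta\leq1\).

\smallskip
\emph{Step 4: uniformity.}
Since \(d\leq B_0\), the lattice \(\delta^\perp\subset\HH^2(X,\Z)\) has fixed rank and bounded determinant. It belongs to finitely many isometry classes, so it contains a class \(h_0\) with \(0<|q(h_0)|\leq B_1\), where \(B_1\) depends only on the deformation type. By \eqref{eq:fujiki} the numbers \(b_j\,q(h_0)^{n-j}\) are integers. So \((4d\,q(h_0))^n\,c_Xv_\delta\) is a nonzero integer, and \(v_\delta\geq c_X^{-1}(4B_0B_1)^{-n}\).
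\end{proof}

\section{Cohomological hyperbolicity}\label{sec:hyp}

In Section~\ref{sec:criterion} we use the symplectic form to reduce cohomological hyperbolicity to an inequality between divisor classes. In Section~\ref{sec:main} we prove this inequality for sparse transformations, and in Section~\ref{sec:others} we treat Picard number two and parabolic automorphisms. When \(\varphi\in\Bir(X)\) is fixed and \(K\in\mathcal N\), we write \(K_j=(\varphi^j)^\#K\) for \(j\in\Z\).

\subsection{A criterion}\label{sec:criterion}

\begin{lemma}\label{lem:forms}
Let \(\varphi\in\Bir(X)\) and let \(H\) be ample on \(X\).
\begin{enumerate}
\item We have \(\deg_k(\varphi)=\deg_{2n-k}(\varphi)\) for every \(k\).
\item There is \(c>0\) such that, for all \(j\geq0\),
\[
H_{-j}^{\,n-1}\cdot H^2\cdot H_j^{\,n-1}\geq c\,\deg_{n-1}(\varphi^{2j}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\omega\) be the Ricci-flat K\"ahler form in the class \(H\), and let \(\omega_j=(\varphi^j)^*\omega\). Finitely many of these forms become smooth and semipositive on a common resolution. So intersection numbers of the classes \(H_j\) are integrals of products of the \(\omega_j\) over a Zariski open subset of \(X\). Since \(\varphi\) preserves \(\int(\sigma\wedge\bar\sigma)^n\), it multiplies \(\sigma\) by a constant of modulus one. In particular it preserves \(\eta=\sigma\wedge\bar\sigma\).

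(1) Up to a constant, \(\sigma\) is the standard symplectic form in a suitable unitary frame at each point. In such frames \(d\varphi\) is a symplectic matrix times a scalar of modulus one. Its singular values therefore come in reciprocal pairs, and \(\omega_1^k\wedge\omega^{2n-k}=\omega_1^{2n-k}\wedge\omega^k\) pointwise.

(2) We claim that there is \(C>0\) such that
\begin{equation}\label{eq:pointwise}
\eta|_V\leq C\,\omega^2|_V,\qquad \omega^{n+1}|_W\leq C\,(\eta\wedge\omega^{n-1})|_W
\end{equation}
for all complex subspaces \(V\) and \(W\) of a tangent space of \(X\), of dimensions \(2\) and \(n+1\). The first inequality follows from compactness. For the second, \((\eta\wedge\omega^{n-1})|_W\) is a fixed positive multiple of \(\|\sigma|_W\|^2\,\omega^{n+1}|_W\). We have \(\sigma|_W\neq0\) because \(\dim W>n\), so compactness applies again.

A product of semipositive \((1,1)\)-forms is strongly positive. So the inequalities \eqref{eq:pointwise} can be wedged with such products of complementary degree. Using the invariance of \(\eta\), we obtain
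\[
C^2\!\int\omega_{-j}^{n-1}\wedge\omega^2\wedge\omega_j^{n-1}
\geq C\!\int\omega_{-j}^{n-1}\wedge\eta\wedge\omega_j^{n-1}
=C\!\int\omega^{n-1}\wedge\eta\wedge\omega_{2j}^{n-1}
\geq\int\omega^{n+1}\wedge\omega_{2j}^{n-1}.
\]
The last integral is \(\deg_{n-1}(\varphi^{2j})\).
\end{proof}

\begin{proposition}\label{prop:criterion}
Let \(\varphi\in\Bir(X)\). Suppose that there are a nef and big class \(K\in\mathcal N\) and constants \(c>0\), \(\rho>1\) such that
\begin{equation}\label{eq:growth}
K_j+K_{-j}\succeq c\,\rho^j\,K\qquad\text{for all }j\geq0.
\end{equation}
Then \(\rho\leq\lambda_k/\lambda_{k-1}\leq\lambda_1\) and \(\lambda_{2n-k}=\lambda_k\) for \(1\leq k\leq n\). In particular \(\varphi\) is cohomologically hyperbolic.
\end{proposition}

\begin{proof}
Each of the big classes \(K\) and \(H\) dominates a positive multiple of the other. So \eqref{eq:growth} holds for \(H\), with a different constant \(c\). Put \(S=H_{-j}^{\,n-1}\cdot H_j^{\,n-1}\). All the classes involved are nef, so we can apply \eqref{eq:growth} twice. Together with Lemma~\ref{lem:forms}(2) this gives
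\[
(H_j+H_{-j})^2\cdot S\geq c^2\rho^{2j}\,H^2\cdot S\geq c'\rho^{2j}\deg_{n-1}(\varphi^{2j})
\]
for some \(c'>0\). By Lemma~\ref{lem:forms}(1) the left-hand side equals \(2\deg_n(\varphi^{2j})+2\deg_{n-1}(\varphi^{2j})\). Since \(\rho>1\), it follows that \(\lambda_n\geq\rho\,\lambda_{n-1}\). The remaining statements follow from the monotonicity of the ratios \(\lambda_k/\lambda_{k-1}\) and from Lemma~\ref{lem:forms}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let \(v\) be as in Proposition~\ref{prop:volume}. We set
\[
\eps=\frac{v}{8n},\qquad R=\log\frac1\eps .
\]
Let \(\varphi\) be loxodromic and \(R\)-sparse, and write \(\lambda=\lambda_1(\varphi)\), \(\tau=\log\lambda\) and \(w=w(\varphi)\). We parametrize the axis by arc length, \(t\mapsto a(t)\), in such a way that \(\varphi^*a(t)=a(t+\tau)\). Then \(a''=a\).

The class \(a(t)\) is nef on some model \(X'\), and we put \(K(t)=a(t)_{X'}\in\mathcal N\). By \eqref{eq:neg} this does not depend on the choice of \(X'\). The class \(K(t)\) is nef, and
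\[
K(t)^{2n}=c_X,\qquad\varphi^\#K(t)=K(t+\tau).
\]

Suppose first that \(w=0\). Then no wall separates two points of the axis, so the axis lies in the nef cone of a single model. Hence \(K(j\tau)+K(-j\tau)=(\lambda^j+\lambda^{-j})K(0)\), and Proposition~\ref{prop:criterion} applies with \(\rho=\lambda\).

From now on we assume that \(w>0\). By sparseness no wall contains the axis, hence \(A_\varphi\subset\mathbb M\). We call \(s\in\R\) a \emph{crossing} if \(a(s)\) lies on a wall. This wall is then unique, and consecutive crossings are at distance greater than \(R\). In particular \(\tau>wR\), that is, \(\eps^w\lambda>1\). The function \(K\) is continuous, and it satisfies \(K''=K\) between consecutive crossings.

\begin{lemma}\label{lem:local}
For every crossing \(s\) we have
\[
K(s-R)+K(s+R)\succeq8\eps\cosh(R)\,K(s).
\]
\end{lemma}

\begin{proof}
Let \(X^-\) and \(X^+\) be the models on which \(a(s-R)\) and \(a(s+R)\) are ample. Their chambers share a facet containing \(h=a(s)\), and we use the notation of Section~\ref{sec:volume}. Write \(a'(s)=e+\kappa\delta\) with \(e\in\delta^\perp\) and \(\kappa>0\). The class \(e\) is orthogonal to \(h\), so \(q(e)\leq0\). From \(-1=q(a'(s))=q(e)-\kappa^2d\) we get \(\kappa\leq1/\sqrt d\).

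Since \(a(s\pm R)=\cosh(R)\,h\pm\sinh(R)\,a'(s)\), we have
\[
\alpha:=\frac{K(s-R)+K(s+R)}{2\cosh R}=h-\frac{\kappa\tanh R}{2}\,\Xi .
\]
The class \(\alpha\) is nef, and \(\alpha^{2n}\geq c_Xv\) by Proposition~\ref{prop:volume}. The class \(h=K(s)\) is nef and \(h\succeq\alpha\), so \(\alpha^{2n-1}\cdot h\leq h^{2n}=c_X\). Now \eqref{eq:siu} gives \(\alpha\succeq\frac{v}{2n}\,h=4\eps\,h\).
\end{proof}

\begin{lemma}\label{lem:global}
Let \(t_0\) be the midpoint of two consecutive crossings. For every \(j\geq1\),
\[
K(t_0+j\tau)+K(t_0-j\tau)\succeq\tfrac12\,(\eps^w\lambda)^j\,K(t_0).
\]
\end{lemma}

\begin{proof}
Choose a projective manifold \(Y\) dominating the finitely many models that occur for \(|t-t_0|\leq j\tau+R\). Let \(\gamma\) be a linear form on \(\NS(Y)_\R\) which is nonnegative on the pseudoeffective cone, and put \(u(t)=\gamma(K(t))\geq0\). This cone is closed and convex, so it is enough to prove that
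\begin{equation}\label{eq:u}
u(t_0+j\tau)+u(t_0-j\tau)\geq\tfrac12\,(\eps^w\lambda)^j\,u(t_0).
\end{equation}
We may assume that \(u(t_0)>0\). The argument below is symmetric under reversal of the parameter, so we may also assume that \(u'(t_0)\geq0\). We put \(\theta=u'/u\) wherever \(u>0\).

At a crossing \(s\), the equation \(u''=u\) on both sides gives
\[
u(s-R)+u(s+R)=2\cosh(R)\,u(s)+\sinh(R)\bigl(u'(s^+)-u'(s^-)\bigr).
\]
We have \(\coth R=(1+\eps^2)/(1-\eps^2)\), hence \((1-4\eps)\coth R\leq1-2\eps\). So if \(u(s)>0\), Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:jump}
\theta(s^+)\geq\theta(s^-)-2+4\eps .
\end{equation}

Let \(s_1<s_2<\cdots\) be the crossings after \(t_0\). We claim that \(u(s_i)>0\) and \(\theta(s_i^-)\geq1-2\eps\) for all \(s_i\) in the range considered. For \(i=1\), the conditions \(u'(t_0)\geq0\) and \(s_1-t_0>R/2\) give
\begin{equation}\label{eq:first}
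u(s_1)\geq\tfrac12e^{s_1-t_0}u(t_0),\qquad\theta(s_1^-)\geq\tanh\frac R2=\frac{1-\eps}{1+\eps}\geq1-2\eps .
\end{equation}

Assume the claim for \(s_i\). By \eqref{eq:jump} we have \(\theta_i:=\theta(s_i^+)\geq-1+2\eps\). For \(0\leq t\leq s_{i+1}-s_i\) we obtain
\begin{equation}\label{eq:step}
u(s_i+t)=u(s_i)(\cosh t+\theta_i\sinh t)\geq\eps\,e^t\,u(s_i)>0 .
\end{equation}
In the interior of this interval \(\theta(s_i+t)=(\theta_i+\tanh t)/(1+\theta_i\tanh t)\), which is an increasing function of \(\theta_i\). Therefore
\[
\theta(s_i+t)\geq\frac{\eps e^{2t}-(1-\eps)}{\eps e^{2t}+(1-\eps)} .
\]
For \(t\geq R\) we have \(\eps e^{2t}\geq1/\eps\), so the right-hand side is at least \((1-\eps)/(1+\eps)\geq1-2\eps\). Since \(s_{i+1}-s_i>R\), the claim holds for \(s_{i+1}\).

The interval \([t_0,t_0+j\tau]\) contains \(jw\) crossings. Multiplying \eqref{eq:first} and the corresponding inequalities \eqref{eq:step}, we get \(u(t_0+j\tau)\geq\frac12\,\eps^{jw}e^{j\tau}u(t_0)\). This proves \eqref{eq:u}.
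\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case \(w=0\) was treated above. If \(w>0\), Lemma~\ref{lem:global} shows that \(K(t_0)\) satisfies \eqref{eq:growth} with \(\rho=\eps^w\lambda>1\). We conclude by Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:ranktwo} and~\ref{thm:parabolic}}\label{sec:others}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
In Picard number two \(\mathbb H\) is a line. A transformation of infinite order is loxodromic, and its axis is \(\mathbb H\). Let \(\delta,\delta'\) be wall classes defining distinct walls, at distance \(r\). They span a sublattice of finite index in \(\NS(X)\), hence
\begin{equation}\label{eq:distance}
\sinh^2r=\frac{(\delta,\delta')^2-q(\delta)q(\delta')}{q(\delta)q(\delta')}\geq\frac{|\det\NS(X)|}{q(\delta)q(\delta')}\geq\frac{|\det\NS(X)|}{B_0^2}.
\end{equation}
Take \(D=(B_0/2\eps)^2\). Then \(e^r>2\sinh r\geq1/\eps\), and Theorem~\ref{thm:main} applies.
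\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Put \(L=\ell_X\in\mathcal N\). By Theorem~\ref{thm:syz} the class \(\ell\) defines a Lagrangian fibration. By Theorem~\ref{thm:transverse} there is \(c_1>0\) such that
\[
L+g^\#L\succeq c_1H,\qquad L+(g^{-1})^\#L\succeq c_1H .
\]
Let \(\varphi=g\circ t^N\). Since \(t^\#L=L\), we have \(L_1=(t^N)^\#g^\#L\) and \(L_{-1}=(g^{-1})^\#L\). Since \(t\) is an automorphism, \((t^N)^\#H\) is the class \((t^N)^*H\) on \(X\). Hence
\[
L_1+2L+L_{-1}\succeq c_1\bigl(H+(t^N)^*H\bigr).
\]
Put \(a_N=(H,(t^N)^*H)/\bigl(2(H,\ell)\bigr)\). This tends to infinity with \(|N|\), because \(t^*\) has infinite order and acts properly on \(\mathbb H\). The class \(H+(t^N)^*H-a_N\ell\) has square \(2q(H)>0\) and pairs positively with \(\ell\), so it is big. Thus
\[
L_1+L_{-1}\succeq(c_1a_N-2)\,L .
\]

For \(|N|\) large we can write \(c_1a_N-2=\rho+\rho^{-1}\) with \(\rho>1\). The class \(K=L+L_{-1}\) is nef and big. Applying powers of \(\varphi^\#\) to the last inequality, we see that the classes \(P_i=K_{i+1}+K_{i-1}-(\rho+\rho^{-1})K_i\) are pseudoeffective for all \(i\). Finally
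\[
K_j+K_{-j}-(\rho^j+\rho^{-j})K=\sum_{|i|<j}\frac{\rho^{j-|i|}-\rho^{|i|-j}}{\rho-\rho^{-1}}\,P_i\succeq0,
\]
so Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Applications}\label{sec:appl}

In Section~\ref{sec:og6} we specialize to O'Grady's sixfolds. In Section~\ref{sec:periodic} we give the consequences for periodic points and for heights, in every deformation type.

\subsection{Proof of Theorem~\ref{thm:og6} and examples}\label{sec:og6}
Let \(X\) be of \(\OG_6\) type. By Rapagnetta \cite{Rap}, \(c_X=60\) and \(\HH^2(X,\Z)\) is isometric to \(\bL=\bU^{\oplus3}\oplus[-2]^{\oplus2}\). We use the following results of Mongardi--Rapagnetta \cite{MR}. The monodromy group is \(\mathrm O^+(\bL)\). The wall classes are the primitive classes of square \(-2\), and those of square \(-4\) and divisibility \(2\). The set \(\mathbb M\) is a connected component of the complement of the walls defined by classes of divisibility \(2\).

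\begin{proof}[Proof of Theorem~\ref{thm:og6}]
A wall that meets \(\mathbb M\) is defined by a class \(\delta\) of square \(-2\) and divisibility \(1\). By Eichler's criterion \(\delta=m-\ell\), where \(\ell,m\in\HH^2(X,\Z)\) are isotropic and \((\ell,m)=1\). These two classes need not be algebraic. The class \(h=\ell+m\) lies in \(\delta^\perp\), and \(q(h)=d=2\).

Let \(p^\pm\colon Y\to X^\pm\) be a common resolution of the flop. Then \(h-\frac12\Xi=(p^-)^*\ell+(p^+)^*m\). We have \(\ell^4=m^4=0\) by \cite{Ver}, so \eqref{eq:fujiki} gives
\[
60\cdot2^3\cdot v_\delta=\bigl(h-\tfrac12\,\Xi\bigr)^6=20\int_Y(p^-)^*\ell^3\cdot(p^+)^*m^3 .
\]
The integral is an integer, and it is positive because \(v_\delta>0\). Hence \(v_\delta\geq1/24\). So we can take \(v=1/24\) and \(\eps=v/24=1/576\).

In Picard number two, the existence of a transformation of infinite order forces \(\mathbb M=\mathbb H\). Then all wall classes have square \(-2\). So \eqref{eq:distance} holds with \(2\) in place of \(B_0\), and we can take \(D=576^2\).
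\end{proof}

In the next examples \(e_i,f_i\) are the standard bases of the three copies of \(\bU\), and \(\NS(X)\) is a primitive sublattice of \(\bU^{\oplus3}\). Such manifolds exist by the surjectivity of the period map \cite{Huy}. Every primitive divisor class has divisibility \(1\). Hence \(X\) is not a numerical moduli space in the sense of \cite{Gro}, and \(\mathbb M=\mathbb H\). By the Torelli theorem \cite{Mar} the image of \(\Bir(X)\) has finite index in \(\mathrm O(\NS(X))\), and it contains the reflections in all classes of square \(-2\).

\begin{example}\label{ex:two}
Let \(\NS(X)\) be spanned by \(\delta=e_1-f_1\) and \(\delta'=yf_1+e_2-f_2\), with \(y\geq577\). Then \(|\det\NS(X)|=y^2-4\geq576^2\). The product of the reflections in \(\delta\) and \(\delta'\) is realized by a loxodromic birational transformation, which is cohomologically hyperbolic by Theorem~\ref{thm:og6}. No nontrivial power of it preserves a chamber. So no such power is an automorphism of a model of \(X\).
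\end{example}

\begin{example}\label{ex:three}
Let \(p\geq293\) be a prime and let \(a>0\) be a non-square modulo \(p\). Let \(\NS(X)\) be spanned by \(e_1-f_1\), \(e_2+pf_2\) and \(e_3-apf_3\), so that
\[
\NS(X)\cong[-2]\oplus[2p]\oplus[-2ap].
\]
The equation \(x^2=p(y^2-az^2)\) has no primitive solution, as one sees by reducing twice modulo \(p\). So the lattice is anisotropic. Hence \(\Bir(X)\) acts cocompactly on the hyperbolic plane \(\mathbb H\), and every element of infinite order is loxodromic.

The first coordinate of a class of square \(-2\) is congruent to \(\pm1\) modulo \(p\). So two such classes satisfy \((\delta,\delta')\equiv\pm2\) modulo \(2p\). If \((\delta,\delta')=\pm2\), then \(\delta\pm\delta'\) is isotropic, hence zero. Thus distinct walls satisfy \(|(\delta,\delta')|\geq2p-2\geq584\), and their distance exceeds \(\log576\). By Theorem~\ref{thm:og6}, every element of infinite order of \(\Bir(X)\) is cohomologically hyperbolic.
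\end{example}

\subsection{Periodic points and heights}\label{sec:periodic}
We call an orbit \emph{generic} if it is well defined and meets every proper Zariski closed subset only finitely many times. The height estimates below are obtained from a big divisor as in \cite{MW}.

\begin{corollary}\label{cor:periodic}
Let \(\varphi\) be one of the transformations of Theorems~\ref{thm:main}, \ref{thm:ranktwo} and~\ref{thm:parabolic}. Let \(\rho>1\) be the constant for which \eqref{eq:growth} was proved, so that \(\rho=\eps^{w(\varphi)}\lambda_1(\varphi)\) in the first two cases.
\begin{enumerate}
\item The periodic points of \(\varphi\) are Zariski dense in \(X\).
\item Assume that \(X\) and \(\varphi\) are defined over \(\overline\Q\), and let \(h_H\geq1\) be a height associated with an ample divisor \(H\). There is a dense open subset \(U\subset X\) such that the periodic orbits contained in \(U(\overline\Q)\) have bounded height. Moreover every \(x\in X(\overline\Q)\) with generic orbit satisfies
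\[
\liminf_{i\to\infty}h_H(\varphi^i(x))^{1/i}\geq\rho .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Xie \cite{Xie} proves that the periodic points of a cohomologically hyperbolic rational self-map are Zariski dense. This gives (1).

For (2), fix a rational number \(1<\rho'<\rho\). As in the proof of Proposition~\ref{prop:criterion}, the inequality \eqref{eq:growth} holds for \(H\). So for some \(j\geq1\), with \(r=\rho'^{\,j}\), the class \(H_j+H_{-j}-(r+r^{-1})H\) is big. A height associated with a big divisor is bounded below on a dense open subset. Since \(r+r^{-1}>2\), there are a constant \(C\) and a dense open subset \(U\) on which \(\tilde h=h_H-C\) satisfies
\begin{equation}\label{eq:height}
\tilde h\circ\varphi^j+\tilde h\circ\varphi^{-j}\geq(r+r^{-1})\,\tilde h .
\end{equation}
Applying \eqref{eq:height} at a point of maximal height in a periodic orbit contained in \(U\), we get \(\tilde h\leq0\) on that orbit.

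Now let \(x\) have generic orbit. Fix \(0\leq e<j\) and put \(y_i=\tilde h(\varphi^{e+ij}(x))\). For large \(i\), \eqref{eq:height} gives
\[
y_{i+1}-r^{-1}y_i\geq r\,(y_i-r^{-1}y_{i-1}).
\]
By Northcott's theorem \(y_i\to\infty\). So \(y_i-r^{-1}y_{i-1}\) is positive for some large \(i\), and from then on it grows at least by the factor \(r\) at each step. Hence \(\liminf y_i^{1/i}\geq r\). We conclude by varying \(e\) and letting \(\rho'\) tend to \(\rho\).
\end{proof}

\end{document}
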